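\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{definition}
\newtheorem{Def}{\textsc{Definition}}[section]

\theoremstyle{plain}
\newtheorem{Prop}[Def]{\textsc{Proposition}}
\newtheorem{Ques}[Def]{\textsc{Question}}
\newtheorem{Lema}[Def]{\textsc{Lemma}}
\newtheorem{Corol}[Def]{\textsc{Corollary}}
\newtheorem{Teo}[Def]{\textsc{Theorem}}
\newtheorem{Cla}{Claim}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{Short constructions of some groups with compact-like properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Tomita and Trianon-Fraga that there is, in ZFC, a countably compact Boolean group of size $2^{\cc}$ without non-trivial convergent sequences. The proof needs no weak $P$-points, and the homomorphisms that define the topology come from one dimension count. We also construct a group which is not countably pracompact although all its powers are selectively pseudocompact. The same authors obtained such a group from a selective ultrafilter; the construction given here is in ZFC.
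\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC, and finite sets count as countable. We write $[X]^{<\omega}$ for the set of finite subsets of $X$, and $\omega^*$ for the space of free ultrafilters on $\omega$. A convergent sequence is \textit{non-trivial} if it is not eventually constant. A Hausdorff space $X$ is
\begin{itemize}
\item \textit{countably compact} if each of its infinite subsets accumulates at some point of $X$;
\item \textit{countably pracompact} if this holds for the infinite subsets of some dense set $Z\subset X$.
\end{itemize}
For $p\in\omega^*$, a point $x$ is a \textit{$p$-limit} of $(x_n)_{n\in\omega}$ if $\{n: x_n\in U\}\in p$ whenever $U$ is a neighborhood of $x$ \cite{Bernstein}. In a compact Hausdorff space, such as $2=\{0,1\}$, each sequence has exactly one $p$-limit, denoted by $p\text{-}\lim_n x_n$.

\begin{Def}
Let $p\in\omega^*$. A space $X$ is \textit{selectively $p$-pseudocompact} if from any nonempty open sets $U_n$, $n\in\omega$, one can pick points $x_n\in U_n$ so that $(x_n)_{n\in\omega}$ has a $p$-limit in $X$. It is \textit{selectively pseudocompact} if this can be done with $p$ depending on the sets $U_n$.
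\end{Def}

Countably compact groups without non-trivial convergent sequences were first constructed under CH by Hajnal and Juh\'asz \cite{HJ}. Van Douwen \cite{vD} obtained one from Martin's Axiom, and showed that a Boolean example yields two countably compact groups whose product is not countably compact. Weaker hypotheses were later found to suffice \cite{KTW,GTW}. The first ZFC example, of size $\cc$, is due to Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS}. Answering a question of Bellini, Rodrigues and Tomita, Tomita and Trianon-Fraga then proved:

\begin{Teo}[\cite{TT}, Theorem 3.1]\label{main}
In ZFC, some Hausdorff Boolean topological group of size $2^{\cc}$ is countably compact and has no non-trivial convergent sequences.
\end{Teo}

More recent ZFC constructions give groups of size $\cc$ with further properties: a Boolean group with countably compact $\omega$-th power \cite{RST}, and torsion-free groups \cite{TR}.

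The proof of Theorem \ref{main} in \cite{TT} combines Kunen's theorem that there are $2^{\cc}$ weak $P$-points \cite{Kunen} with a filter from \cite{HMRS}, defined from fast-growing finite blocks. A first recursion, using an exchange lemma, makes countably many sequences jointly independent. A second one, using a relative exchange lemma, builds homomorphisms into $2$. A refinement of these homomorphisms then excludes convergent sequences.

Our main purpose is to give a simpler proof, which occupies Sections 2 and 3. We keep the blocks of \cite{HMRS} and the way the topology is defined there, and make three changes.
\begin{enumerate}[(1)]
\item Kunen's theorem is not needed. The one property of weak $P$-points that is used can be arranged directly (Lemma \ref{colour}).
\item Both recursions and both exchange lemmas disappear. We list in a single sequence the vectors that a homomorphism should annihilate, and delete each one that depends on its predecessors. A dimension count shows that few are deleted (Proposition \ref{separate}).
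\item Every infinite set is given two accumulation points, a device from \cite{GTW} (compare the reduction in \cite[Section 2]{TR}). So only the Hausdorff property needs an argument.
\end{enumerate}
Apart from basic set theory and linear algebra, we use only the Hewitt--Marczewski--Pondiczery theorem: \textit{a product of at most $\cc$ separable spaces is separable} \cite[2.3.15--2.3.16]{Engelking}.

The paper \cite{TT} contains two more examples: a selectively pseudocompact group which is not countably pracompact and, assuming a selective ultrafilter, such a group with all powers selectively pseudocompact. In Section 4 we obtain both from one short ZFC construction. Section 5 is an optional complement. It shows that if one does accept Kunen's theorem, then Theorem \ref{main} can be proved without the blocks. Thus either of the two tools combined in \cite{TT} can be dropped.

Boolean groups will be treated as vector spaces over the field $2$. In $[X]^{<\omega}$, the sum $+$ is the symmetric difference, $0$ is the empty set, and the singletons form a basis. A sequence of vectors is \textit{independent} if it is one-to-one and its range is linearly independent.

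\section{Auxiliary results}

We first need $2^{\cc}$ ultrafilters, any countably many of which contain pairwise disjoint sets. The argument is a variant of the usual proof that $|\omega^*|=2^{\cc}$. Telling sets apart by their traces on small sets is a classical idea of Hausdorff; see also \cite{EK}.

\begin{Lema}\label{colour}
There are ultrafilters $q_\alpha\in\omega^*$, $\alpha<2^{\cc}$, such that every nonempty countable $D\subset 2^{\cc}$ admits a function $c:\omega\to D$ with $c^{-1}(\alpha)\in q_\alpha$ for all $\alpha\in D$.
\end{Lema}

\begin{proof}
Let $X_\alpha$, $\alpha<2^{\cc}$, be distinct subsets of $\cc$. Let $J$ be the set of all pairs $j=(S_j,T_j)$, where $S_j\subset\cc$ is countable and $T_j$ is a nonempty countable family of subsets of $S_j$. Since $|J|=\cc$, the product $\prod_{j\in J}T_j$ of countable discrete spaces is separable. Let $(d_n)_{n\in\omega}$ list a dense subset, each point infinitely often. Whenever $X_\alpha\cap S_j\in T_j$, put
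\[
A_{\alpha,j}\doteq\{n\in\omega: d_n(j)=X_\alpha\cap S_j\}.
\]
For fixed $\alpha$, finitely many of these sets always have infinite intersection, as they prescribe one value at each of finitely many coordinates. Let $q_\alpha\in\omega^*$ contain them all.

Given $D$, choose a countable $S\subset\cc$ such that the traces $X_\alpha\cap S$, $\alpha\in D$, are distinct, and let $j\doteq(S,\{X_\alpha\cap S:\alpha\in D\})$. Define $c(n)$ to be the unique $\alpha\in D$ with $d_n(j)=X_\alpha\cap S$. Then $c^{-1}(\alpha)=A_{\alpha,j}\in q_\alpha$.
\end{proof}

The next result provides all the homomorphisms we need. Letting each sequence use only its own blocks, and discarding a small part of each block, is the idea of \cite{HMRS}. Homomorphisms which are small on most of each block also appear in \cite{TR}.

\begin{Prop}\label{separate}
There are ultrafilters $p_\alpha\in\omega^*$, $\alpha<2^{\cc}$, with the following property. Let $V$ be a Boolean group, $x\in V\setminus\{0\}$, and $D\subset2^{\cc}$ a nonempty countable set. For each $\alpha\in D$, let $v_\alpha:\omega\to V$ be independent. Then there is a homomorphism $\psi:V\to2$ such that $\psi(x)=1$ and
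\[
\{m\in\omega:\psi(v_\alpha(m))=0\}\in p_\alpha\quad\text{for all }\alpha\in D.
\]
\end{Prop}

\begin{proof}
Split $\omega\setminus\{0\}$ into the blocks $I_n\doteq\{m: n!\le m<(n+1)!\}$, so that $|I_n|=n\cdot n!$. Call $R\subset\omega$ \textit{thin} if $|R\cap I_n|\le n!$ for all $n$. Take the $q_\alpha$ from Lemma \ref{colour} and consider, for fixed $\alpha$, the sets
\[
\Big(\bigcup_{n\in A}I_n\Big)\setminus R,\qquad A\in q_\alpha,\ R\text{ thin}.
\]
Since $k$ thin sets cannot cover $I_n$ when $n>k$, finitely many of the displayed sets always have infinite intersection. Let $p_\alpha\in\omega^*$ contain them all.

Now let $V$, $x$, $D$ and the $v_\alpha$ be given, and take $c:\omega\to D$ from Lemma \ref{colour}. Merge the data into one sequence:
\[
w_0\doteq x,\qquad w_m\doteq v_{c(n)}(m)\quad\text{for } m\in I_n.
\]
Let $R$ be the set of all $m$ with $w_m\in\spn\{w_k:k<m\}$. Then $0\notin R$ and, for every $N$, the vectors $w_m$ with $m<N$ and $m\notin R$ form a basis of $\spn\{w_m:m<N\}$. For $N=(n+1)!$ this span has dimension at least $|I_n|$, because $(w_m)_{m\in I_n}$ is part of the independent sequence $v_{c(n)}$. Hence at most $N-|I_n|=n!$ numbers below $N$ belong to $R$. So $R$ is thin.

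As $(w_m)_{m\notin R}$ is independent, there is a homomorphism $\psi:V\to2$ with $\psi(w_0)=1$ and $\psi(w_m)=0$ for all positive $m\notin R$. For $\alpha\in D$, we get $\psi(v_\alpha(m))=0$ for every $m$ in $\big(\bigcup_{n\in c^{-1}(\alpha)}I_n\big)\setminus R$, and this set belongs to $p_\alpha$.
\end{proof}

\section{A countably compact group of size $2^{\cc}$ with only trivial convergent sequences}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa\doteq2^{\cc}$ and $G\doteq[\kappa]^{<\omega}$, a Boolean group of size $\kappa$. Fix independent sequences $f_\alpha:\omega\to G$, for $\omega\le\alpha<\kappa$, such that
\begin{enumerate}[(a)]
\item $f_\alpha(m)\subset\alpha$ for all $m\in\omega$;
\item each independent sequence in $G$ equals $f_\alpha$ for at least two values of $\alpha$.
\end{enumerate}
To obtain them, list the independent sequences in order type $\kappa^\omega=\kappa$, each one twice. Give each entry $f$ in turn an unused index $\alpha\in[\omega,\kappa)$ with $\bigcup_m f(m)\subset\alpha$. This is possible since $\operatorname{cf}(\kappa)>\omega$ and fewer than $\kappa$ indices have been used. If an index $\alpha$ is never used, put $f_\alpha(m)\doteq\{m\}$.

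Take the $p_\alpha$ from Proposition \ref{separate}. Call a homomorphism $\phi:G\to2$ \textit{admissible} if
\begin{equation}\label{adm}
\phi(\{\alpha\})=p_\alpha\text{-}\lim_{m}\phi(f_\alpha(m))
\end{equation}
for all $\alpha\in[\omega,\kappa)$. Give $G$ the weakest topology in which the admissible homomorphisms are continuous. This is a group topology and, by (\ref{adm}), $\{\alpha\}$ is a $p_\alpha$-limit of $f_\alpha$.

\begin{Cla}\label{haus}
$G$ is Hausdorff.
\end{Cla}

\begin{claimproof}
Given $x\ne0$, we find an admissible $\phi$ with $\phi(x)=1$. As in \cite{KTW,HMRS}, close off in $\omega$ steps to get a countable set $C\subset\kappa$, with $x\cup(\omega+1)\subset C$, such that $f_\alpha(m)\subset C$ for all $\alpha\in D\doteq C\setminus\omega$ and $m\in\omega$. For $\alpha\in D$, put
\[
v_\alpha(m)\doteq\{\alpha\}+f_\alpha(m).
\]
The sequence $v_\alpha$ is independent, since by (a) the linear map $y\mapsto y\cap\alpha$ sends it to $f_\alpha$. Proposition \ref{separate} now gives a homomorphism $\psi:G\to2$ which has $\psi(x)=1$ and satisfies (\ref{adm}) for all $\alpha\in D$.

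Define $\phi$ on the basis of singletons by recursion on $\alpha<\kappa$. If $\alpha\in C$, let $\phi(\{\alpha\})\doteq\psi(\{\alpha\})$. Otherwise define $\phi(\{\alpha\})$ by (\ref{adm}), whose right side is already determined by (a). Then $\phi$ and $\psi$ agree on $[C]^{<\omega}$. Hence $\phi(x)=1$, and $\phi$ also satisfies (\ref{adm}) for $\alpha\in D$.
\end{claimproof}

\begin{Cla}\label{two}
Every infinite subset of $G$ has at least two accumulation points.
\end{Cla}

\begin{claimproof}
A finite-dimensional space over $2$ is finite, so an infinite set contains the range of an independent sequence $f$. By (b), $f=f_\alpha=f_\beta$ for some $\alpha\ne\beta$. Since $f$ is one-to-one and $p_\alpha,p_\beta$ are free, the set accumulates at both $\{\alpha\}$ and $\{\beta\}$.
\end{claimproof}

By Claim \ref{two}, $G$ is countably compact. In a Hausdorff space, the range of a non-trivial convergent sequence is an infinite set with only one accumulation point. By the two claims, $G$ contains no such sequence.
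\end{proof}

\section{A group with selectively pseudocompact powers which is not countably pracompact}

As in \cite[Section 4]{TT}, the group is a direct sum in which countably many open sets always meet a common summand, and the proof of Claim \ref{notpra} below follows the one given there. The difference is that our summands are compact, so no ultrafilter limits have to be built. (Another group which is, in ZFC, selectively $p$-pseudocompact for all $p$ is constructed in \cite{SY}.)

\begin{Teo}\label{second}
There is a Hausdorff Boolean group $H$ which is not countably pracompact and in which, for any nonempty open sets $U_n$, $n\in\omega$, some compact subgroup meets every $U_n$.
\end{Teo}

\begin{proof}
Let $\mathcal S$ be the family of countably infinite subsets of $\cc$. For $S\in\mathcal S$, let $K_S$ be the compact group $\{0,1\}^S$. Algebraically, let $H\doteq\bigoplus_{S\in\mathcal S}K_S$. For $x\in H$, let $\supp(x)$ be the finite set of those $S$ at which $x$ has a nonzero component. For $\mathcal A\subset\mathcal S$, put $H_{\mathcal A}\doteq\{x\in H:\supp(x)\subset\mathcal A\}$.

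A \textit{pattern} is a homomorphism $H\to2$ which restricts to a coordinate projection on countably many of the summands and vanishes on the others. There are $\cc$ patterns. List them as $\lambda_\mu$, $\mu<\cc$, each one uncountably many times. Define homomorphisms $\chi_\mu:H\to2$ by setting, for $y\in K_S$,
\[
\chi_\mu(y)\doteq\begin{cases} y(\mu), &\text{if }\mu\in S,\\ \lambda_\mu(y), &\text{if }\mu\notin S.\end{cases}
\]
No $\chi_\mu$ is identically zero, since $\mu$ belongs to some $S$. Moreover,
\begin{equation}\label{copy}
\text{if $\lambda$ is a pattern and $\mathcal A\subset\mathcal S$ is countable, then some $\chi_\mu$ equals $\lambda$ on $H_{\mathcal A}$.}
\end{equation}
Indeed, it suffices to take $\mu\notin\bigcup\mathcal A$ with $\lambda_\mu=\lambda$.

Give $H$ the weakest topology in which all $\chi_\mu$ are continuous. Each $x\neq0$ is sent to $1$ by some pattern, so this group topology is Hausdorff by (\ref{copy}).

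\begin{Cla}
Given nonempty open sets $U_n$, $n\in\omega$, some compact subgroup meets all of them.
\end{Cla}

\begin{claimproof}
Each $\chi_\mu$ is continuous on each $K_S$ with its product topology, so $K_S$ is compact in $H$. Each $U_n$ contains a set obtained by prescribing the values of $\chi_\mu$ for $\mu$ in a finite set $F_n$. Choose $S\in\mathcal S$ containing every $F_n$. For $\mu\in S$, the restriction of $\chi_\mu$ to $K_S$ is the $\mu$-th projection. Hence $K_S$ meets every $U_n$.
\end{claimproof}

\begin{Cla}\label{notpra}
$H$ is not countably pracompact.
\end{Cla}

\begin{claimproof}
Let $Z\subset H$ be dense. If $\mathcal A$ is countable, then (\ref{copy}) applied to the zero pattern shows that $H_{\mathcal A}$ misses a nonempty open set $\chi_\mu^{-1}(1)$. So $Z\not\subset H_{\mathcal A}$. We can therefore choose recursively $t_n\in Z$ and
\[
S_n\in\supp(t_n)\setminus\bigcup_{i<n}\supp(t_i).
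\]
The $t_n$ are distinct, and so are the $S_n$.

Given $x\in H$, take $k$ such that $S_n\notin\supp(x)$ for all $n\ge k$. We define a pattern $\lambda$ which vanishes on all summands except possibly the $K_{S_n}$ with $n\ge k$. On these we choose $\lambda$ by recursion on $n$ so that $\lambda(t_n)=1$. This can be done because $t_n$ has no component in $K_{S_i}$ for $i>n$, while its component in $K_{S_n}$ is sent to $0$ by the zero map and to $1$ by some projection. Note that $\lambda(x)=0$. By (\ref{copy}), there is $\mu$ with $\chi_\mu(x)=0$ and $\chi_\mu(t_n)=1$ for all $n\ge k$. Thus the infinite set $\{t_n:n\in\omega\}\subset Z$ does not accumulate at $x$.
\end{claimproof}

The two claims prove the theorem.
\end{proof}

The following consequence contains Theorems 4.1 and 5.4 of \cite{TT}, with no selective ultrafilter assumed.

\begin{Corol}
The group $H$ is not countably pracompact, but each of its powers is selectively $p$-pseudocompact for every $p\in\omega^*$.
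\end{Corol}

\begin{proof}
Let $U_n$, $n\in\omega$, be nonempty open subsets of $H^I$. We may assume that each is a basic open set $\prod_{i\in I}U_{n,i}$. For each $i$, choose a compact $L_i\subset H$ meeting all the $U_{n,i}$. Pick $x_n\in U_n\cap\prod_iL_i$. Since $\prod_iL_i$ is compact, $(x_n)_{n\in\omega}$ has a $p$-limit for every $p\in\omega^*$.
\end{proof}

\section{The group of size $2^{\cc}$ again, from weak $P$-points alone}

We now give a second proof of Theorem \ref{main}, which does not use Section 2. A \textit{weak $P$-point} is a point of $\omega^*$ that is not in the closure of any countable set of other points. Kunen \cite{Kunen} proved in ZFC that there are $2^{\cc}$ of them. Countably many distinct weak $P$-points $r_k$ contain pairwise disjoint sets: choose $W_k\in r_k$ belonging to no other $r_i$, and take $W_k\setminus\bigcup_{i<k}W_i$.

Let $\kappa$ and $G$ be as in Section 3. The point is that nonzero elements of $G$ with distinct maxima are linearly independent, so that independence can be obtained from mere disjointness. Call $f:\omega\to G\setminus\{0\}$ an \textit{echelon sequence} if the function $\hat f(m)\doteq\max f(m)$ is one-to-one.

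\begin{Lema}\label{echelon}
Every infinite $X\subset G$ has a translate containing the range of an echelon sequence.
\end{Lema}

\begin{proof}
Let $\beta\le\kappa$ be least such that $Y\doteq(X+a)\cap[\beta]^{<\omega}$ is infinite for some $a\in G$. If one ordinal $\gamma<\beta$ were the maximum of infinitely many members of $Y$, then $(X+a+\{\gamma\})\cap[\gamma]^{<\omega}$ would be infinite, contradicting the choice of $\beta$. So the nonzero members of $Y$ have infinitely many different maxima.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{main}]
Choose the $f_\alpha$ as in Section 3, with ``echelon'' in place of ``independent''. Recursively choose weak $P$-points $p_\alpha$ so that the ultrafilters
\[
r_\alpha\doteq\{W\subset\kappa:\hat f_\alpha^{-1}(W)\in p_\alpha\}
\]
are pairwise distinct. This is possible because $\hat f_\alpha$ is one-to-one, so each earlier $r_\beta$ excludes at most one of the $2^{\cc}$ candidates. Define the topology by (\ref{adm}) as before. Claim \ref{two} follows from (b) and Lemma \ref{echelon}, since translations are homeomorphisms. For Claim \ref{haus}, given $x$, $C$ and $D$ as there, we only need another construction of $\psi$.

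For $\alpha\in D$, the map $\hat f_\alpha$ induces a homeomorphism of $\omega^*$ onto a clopen subset of the space of free ultrafilters on $C$. So the $r_\alpha$, $\alpha\in D$, restrict to distinct weak $P$-points on the countable set $C$. Hence there are $U_\alpha\in p_\alpha$ such that the sets $\hat f_\alpha[U_\alpha]$ are pairwise disjoint. The vectors $f_\alpha(m)$, for $\alpha\in D$ and $m\in U_\alpha$, have distinct maxima, so they extend to a basis $B$ of $G$.

List $D$ without repetitions as $\alpha_0,\alpha_1,\dots$. Let $B_k$ be $f_{\alpha_k}[U_{\alpha_k}]$ with the finitely many members of $B$ that occur in the expansions of $x,\{\alpha_0\},\dots,\{\alpha_k\}$ removed. First define $\psi$ on $B\setminus\bigcup_kB_k$ so that $\psi(x)=1$. Then, by recursion on $k$, give $\psi$ the constant value $\psi(\{\alpha_k\})$ on $B_k$. This value is already determined, as the expansion of $\{\alpha_k\}$ avoids $B_i$ for all $i\ge k$. Since $f_{\alpha_k}(m)\in B_k$ for all but finitely many $m\in U_{\alpha_k}$, the homomorphism $\psi$ satisfies (\ref{adm}) for all $\alpha\in D$, as required.
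\end{proof}

\section{Some remarks and questions}

By induction on $\alpha$, each $\{\alpha\}$ lies in the closure of the countable subgroup $[\omega]^{<\omega}$ of $G$. So $G$ is separable, like the group of \cite{TT}. There are thus at most $\cc$ admissible homomorphisms, and they embed $G$ in $\{0,1\}^{\cc}$.

Both proofs work for any infinite cardinal $\kappa=\kappa^\omega\le2^{\cc}$. For $\kappa=\cc$ they give the main theorem of \cite{HMRS}. Neither goes beyond $2^{\cc}$, because a countable set carries only $2^{\cc}$ ultrafilters. Bellini and Tomita \cite{BT} ask how large such groups can be in ZFC, and we do not know the answer even to the following case.

\begin{Ques}
Is there, in ZFC, a countably compact group of size greater than $2^{\cc}$ without non-trivial convergent sequences?
\end{Ques}

The proof of Claim \ref{notpra} shows that $H$ is not separable, so Theorem \ref{second} does not settle the following question from \cite{TT}.

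\begin{Ques}
Must a separable selectively pseudocompact group be countably pracompact?
\end{Ques}

\end{document}
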